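\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{^{\top}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\title{Inference without geometric assumptions: a necessary and sufficient condition for quadratic forms in shrunken covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forms of the type $v\T(\Sigma+A)^{-1}v$ measure the best performance available to ridge regression, regularized discriminant analysis and portfolio optimization. When the dimension is proportional to the sample size $n$, their plug-in estimates are inconsistent. Random matrix theory supplies corrections, but El Karoui and K\"osters showed that these depend on the geometry of the data.

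We prove that geometry is no obstacle to inference. We construct an upper confidence bound that is valid for every distribution of the observation $Z$, in every dimension. When $Z\T A^{-1}Z=O(n)$, the bound is asymptotically exact as soon as the single linear form $Z\T(\Sigma+A)^{-1}v$ satisfies Lindeberg's condition. When this condition fails, no valid bound is exact. Nothing is assumed about other linear forms, about concentration of quadratic forms, or about the conditioning of $\Sigma$.

The result extends to $A=0$ when leverages are tight and the target is stable under trimming. It gives distribution-free, asymptotically exact lower confidence bounds for the optimal risk in misspecified high-dimensional regression.
\end{abstract}

\section{Introduction}

Let $Z_1,\dots,Z_n$ be independent copies of a random vector $Z\in\R^p$ with law $P$, and let $\Sigma=\E ZZ\T$. We are interested in the regime where $p$ is comparable to $n$. Given a positive semidefinite matrix $A$ and a vector $v\neq0$, we want to make inference about
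$$
\theta=v\T(\Sigma+A)^{-1}v .
$$
This quantity is the population benchmark for several classical procedures.
\begin{enumerate}
\item In classification, it yields the regularized Mahalanobis distance between two groups.
\item In portfolio optimization, $1/\theta$ is the smallest penalized risk of an allocation $w$ with $v\T w=1$.
\item In regression, it yields the smallest risk of a linear predictor, with or without a ridge penalty, whether or not a linear model holds.
\end{enumerate}

Replacing $\Sigma$ by $\widehat\Sigma=n^{-1}\sum Z_iZ_i\T$ creates a bias of order one. Random matrix theory removes it by finding a deterministic equivalent for $(\widehat\Sigma+A)^{-1}$ and inverting the formula, a program that goes back to Girko \cite{Girko}. El Karoui and K\"osters \cite{EK} carried this out for $\theta$ in generalized elliptical models, under moment bounds on all linear and all quadratic forms. They also stressed a weakness of the approach. The formula changes with the geometry of the data, so a correction derived in one model can be wrong in another with the same covariance.

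For an example, take $p=n$, $A=\Sigma=I$ and $v=p^{-1/2}(1,\dots,1)\T$, so that $\theta=1/2$. For Gaussian data the plug-in estimate tends to $(\sqrt5-1)/2$. If $Z$ is uniform on the vectors $\pm\sqrt p\,e_j$, then $\widehat\Sigma$ is diagonal with asymptotically Poisson entries, and the limit is $1-1/e$. In both cases $|Z|^2/p\to1$.

Much has since been learned about resolvents under concentration of quadratic forms \cite{BZ,Louart}, down to the optimal local scale \cite{FMPW,MM}. A second line of work avoids deterministic equivalents and uses unbiased estimates of polynomials in $\Sigma$ \cite{Robins,KV,CLM,CK,LLGL}. The closest paper in that line is by Kong and Valiant \cite{KV}, who estimate the optimal regression risk even when $n=o(p)$. For unknown covariance they assume a linear model with independent noise, and a design that is a linear image of independent coordinates. Their results for misspecified models need a nearly known covariance and fourth moment bounds in all directions. They remark that a fully general version of their theorem is unlikely to hold.

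With no assumptions, the standard lower bound on an optimal risk comes from the training error \cite{MMW,MLB}. It misses the target by a constant factor when $p\asymp n$. M\"uller, Luo and Barber \cite{MLB} ask when a distribution-free bound can improve on the training error. For linear predictors and Gaussian designs, they show that no useful bound exists when $p\gg n$.

This paper determines what is really needed. Let $w_*=(\Sigma+A)^{-1}v$ be the optimal vector, which cannot be estimated in norm in our regime. An oracle who knew $w_*$ would estimate $\theta$ by averaging $(w_*\T Z_i)^2$, and would need Lindeberg's condition for $w_*\T Z$. We show that when $Z\T A^{-1}Z=O(n)$, the statistician needs this condition and nothing more. The data may be sparse, clustered or full of near duplicates, and $\Sigma$ may have unbounded eigenvalues. No deterministic equivalent needs to exist.

Section 2 states the results and explains the idea. Section 3 contains the proofs, Section 4 the statistical applications, and Section 5 the conclusion. Two lower bounds are proved in the Appendix.

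\section{Strategy and exposition of the results}

To cover singular matrices and laws without moments, we define
$$
\theta(P)=\sup_w\ \{2v\T w-w\T Aw-\E(w\T Z)^2\}\in[0,\infty].
$$
For a Borel set $F$, let $P^F$ be the law of $Z1\{Z\notin F\}$. The trimmed value
$$
\theta_\pi(P)=\sup\{\theta(P^F):P(F)\le\pi\}
$$
increases with $\pi$, and $\theta_0=\theta$. Thus $\theta_{m/n}$ allows us to disregard a set that contains $m$ observations on average.

\subsection{Every distribution can be handled at the cost of boundedly many observations}

\begin{theorem}\label{thm:main}
Let $K\ge1$, $0<\eps\le1/2$ and $m=\exp\{C(K/\eps)^2\log^5(K/\eps)\}$, where $C$ is an absolute constant. Let $A$ be positive definite and put $s=v\T A^{-1}v$. For all $n$ and $p$ there are randomized statistics $\widehat\theta\in\R$ and $\widehat w\in\R^p$ with the following property. For every $P$ such that $Z\T A^{-1}Z\le Kn$ almost surely,
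\begin{equation}\label{eq:sandwich}
\theta\le\E\widehat\theta\le\theta_{m/n}+\eps s,\qquad \var\widehat\theta\le\eps^2s^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:vector}
(\E\widehat w-w_*)\T A(\E\widehat w-w_*)\le\theta_{m/n}-\theta+\eps s,\qquad \cov\widehat w\preceq\eps^2sA^{-1}.
\end{equation}
\end{theorem}

The number $m$ does not depend on $n$, $p$ or $P$. The bound on $Z$ plays the role of $p=O(n)$. It holds, for instance, when $p/n$ and the coordinates of $Z$ are bounded and $A\succeq tI$ for a fixed $t>0$.

\subsection{Lindeberg's condition is necessary and sufficient}

Fix $\alpha\in(0,1)$. A possibly randomized statistic $U_n$ is a \emph{valid bound} if $\PP(U_n\ge\theta(P))\ge1-\alpha$ for every law $P$ on $\R^p$. Now let $p,P,A,v$ depend on $n$, with $0<\theta<\infty$. The bound is \emph{exact} along this sequence if $\PP(U_n>(1+c)\theta)\to0$ for every $c>0$. By Lindeberg's condition we mean
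\begin{equation}\label{eq:lind}
\E\big[(w_*\T Z)^2\,1\{(w_*\T Z)^2>cn\theta\}\big]=o(\theta)\qquad\text{for every }c>0 .
\end{equation}
For $0<\kappa\le1/2$, define the leverage of a point $z$ by
$$
\ell_\kappa(z)=z\T\Big(nA+\sum_{i\le(1-\kappa)n}Z_iZ_i\T\Big)^{-1}z .
$$
The inverse is taken on the range, and $\ell_\kappa(z)=\infty$ outside the range.

\begin{theorem}\label{thm:bound}
There is a statistic $U_n$, depending only on the data and on $A,v,\alpha$, which is a valid bound for all $n$, $p$, $A\succeq0$ and $v$. It is exact along every sequence that satisfies one of the following conditions.
\begin{itemize}
\item[(A)] $A$ is invertible, $Z\T A^{-1}Z\le Kn$ almost surely for some constant $K$, and \eqref{eq:lind} holds.
\item[(B)] For some $\kappa$, the leverage $\ell_\kappa(Z)$ of a new observation is tight, and
$\lim_{\pi\downarrow0}\limsup_{n}\theta_\pi/\theta=1$.
\end{itemize}
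\end{theorem}

Under the norm bound in (A), the Cauchy--Schwarz inequality gives $(w_*\T Z)^2\le Kn\theta$. So \eqref{eq:lind} only excludes laws for which a fixed share of $\theta$ comes from values of this largest possible order. The next theorem shows that it cannot be weakened, and records two other limits.

\begin{theorem}\label{thm:conv}
\begin{itemize}
\item[(a)] If $A$ is invertible, $Z\T A^{-1}Z\le Kn$ almost surely and \eqref{eq:lind} fails, then no valid bound is exact.
\item[(b)] If $A=0$, $P=\mathcal N(0,I_p)$ and $\liminf p/n>1$, then no valid bound is exact.
\item[(c)] Let $p=\lfloor n/10\rfloor$, $A=I$ and $v=p^{-1/2}(1,\dots,1)\T$. For large $n$ and every estimator of $\theta$, there is a law with $|Z|^2\le n$, $|w_*\T Z|\le4$ and $\theta\ge1/2$ under which the error exceeds $n^{-C/\log\log n}$ with probability at least $1/3$.
\end{itemize}
\end{theorem}

Gaussian data satisfy (B) with $A=0$ when $\limsup p/n<1$; see Section \ref{sec:est}. By (b), the threshold $p/n=1$ is therefore sharp for them. Part (c) shows that the polynomial rates of random matrix theory do depend on geometry, although consistency does not.

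\subsection{Heuristics}

Take $A=I$. By duality, $\theta$ is the minimum of $|v-\E[z(Z)Z]|^2+\E z(Z)^2$ over functions $z$. We run an optimization method on this dual problem and use a fresh block of data at each step. The iterates are very noisy, but their \emph{means} follow the noiseless method. Two independent runs then give an unbiased estimate of the dual objective at the mean iterate, and this value is always at least $\theta$. The use of independent pieces of data in this way is the idea behind the polynomial estimators cited above.

Two difficulties arise for a general law. First, the dual objective has unbounded curvature. We cap the curvature at $\Lambda$ by a penalty that couples the observations within a block. With about $J$ blocks, the penalty causes a bias of order $KJ/\Lambda$. An accelerated method \cite{Nesterov} converges in $J$ steps for $\Lambda$ nearly as large as $J^2$, so this bias can be made small. Ordinary gradient descent would not achieve this.

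Second, a few observations may dominate the intermediate iterates even though they do not affect $\theta$. We limit their influence by a cubic term that becomes active at a threshold $\tau_k$. This term is nonlinear and could destroy the relation between means. We let the thresholds increase rapidly with $k$, so that the noise from earlier steps is negligible at the scale of the current one. Raising the threshold only relaxes the dual problem, which is why acceleration survives.

\section{Results and proofs}

\paragraph{Notations} We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms. The letter $C$ denotes absolute constants. In the proof of Theorem \ref{thm:main} we take $A=I$ and $|v|=1$, which is possible by a linear change of variables and scaling.

\subsection{A differential form of the Efron--Stein inequality}

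Random weights will let us use the chain rule although $P$ has no smoothness.

\begin{lemma}\label{lem:ES}
Let the variables $x_i$ and $r_i$ all be independent, with $r_i$ uniform on $[0,1]$. Let $\Phi$ be a bounded vector-valued function of them which is continuously differentiable in $r$. Suppose that, for each $i$, $\Phi$ does not depend on $x_i$ when $r_i=0$. Then
$$
\E|\Phi-\E\Phi|^2\le\E\sum_i|\partial\Phi/\partial r_i|^2 .
$$
\end{lemma}

\begin{proof}
The function $\Phi_i=\Phi|_{r_i=0}$ does not involve $(x_i,r_i)$. The Efron--Stein inequality \cite{ES} therefore bounds the left side by $\sum_i\E|\Phi-\Phi_i|^2$. Finally, $|\Phi-\Phi_i|^2\le\int_0^1|\partial\Phi/\partial r_i|^2\,dr_i$.
\end{proof}

\subsection{Setup and construction of the estimator}

Put $L=\log(4/\eps)$ and
$$
J=\lceil200KL^2/\eps\rceil,\qquad \gamma=L/J,\qquad \Lambda=(1-\gamma)/\gamma^2,\qquad N=2J+1,\qquad \rho=6KN .
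$$
Since $\gamma\le1/2$ and $4+\rho\le22KJ$, we have
\begin{equation}\label{eq:par}
(1-\gamma)^J\le\eps/4,\qquad(4+\rho)/\Lambda\le\eps/4 .
\end{equation}
In particular $N,\rho,1/\gamma$ and $1/\eps$ are at most $\Lambda$. Let $\delta\in(0,1)$, to be chosen last, and set
$$
\tau_k=\delta^{3(J+1-k)},\qquad0\le k\le J .
$$
We write $a\lesssim b$ when $a\le\Lambda^{CJ}b$. The hidden factor never depends on $\delta$, $n$, $p$ or $P$.

We shall have $m\ge N$. If $n<N$, then $\theta_{m/n}=1$ and we take $\widehat\theta=1$, $\widehat w=v$; the bound \eqref{eq:vector} follows from \eqref{eq:dual} below with $z=0$. From now on $n\ge N$.

\paragraph{Blocks and fields}
Form $N$ disjoint blocks of $b=\lfloor n/N\rfloor\ge n/(2N)$ observations. Give each observation an independent variable $r_i$, uniform on $[0,1]$, and put $t_i=r_i^2$ and $x_i=\sqrt{3/b}\,Z_i$. A block $\omega=(x_i,r_i)_{i\le b}$ then satisfies
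$$
|x_i|^2\le\rho,\qquad\E\sum_{i\le b}t_ix_ix_i\T=\Sigma .
$$
On a given block, define for $z,h\in\R^b$
$$
\langle z,h\rangle_t=\sum_it_iz_ih_i,\qquad g(z)=\sum_it_iz_ix_i,\qquad q(z,h)=\langle z,h\rangle_t+\frac{g(z)\T g(h)}\Lambda .
$$
We abbreviate $|z|_t^2=\langle z,z\rangle_t$ and $q(z)=q(z,z)$.

A \emph{field} is a measurable map $\omega\mapsto z(\omega)\in\R^b$ with $\E q(z)<\infty$. For fields, put $\langle z,h\rangle=\E q(z,h)$, $\|z\|^2=\langle z,z\rangle$ and $\G z=\E g(z)$. Jensen's inequality gives $|\G z|^2\le\Lambda\|z\|^2$. The dual objective and its penalized version are
$$
D_0(z)=|v-\G z|^2+\E|z|_t^2,\qquad D(z)=|v-\G z|^2+\|z\|^2\ge D_0(z).
$$
Let $X$ be the matrix with rows $x_i\T$. Expanding the squares shows that
\begin{equation}\label{eq:dual}
D_0(z)=\theta+|v-\G z-w_*|^2+\E|z-Xw_*|_t^2 .
\end{equation}

\paragraph{The recursion}
Given vectors $w_0,w_1,\dots\in\R^p$, we define $z_0,z_1,\dots\in\R^b$ on any block. Start from $z_0=0$. With $\tau=\tau_{k+1}$, let $z=z_{k+1}$ solve
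\begin{equation}\label{eq:step}
z_i+\frac{z_i^3}{\tau^2}=(1-\gamma)z_{k,i}+x_i\T u\quad(i\le b),\qquad
u=\gamma w_k+\frac{(1-\gamma)g(z_k)-g(z)}\Lambda .
\end{equation}
The first equation makes $z_i$ a smooth increasing function of $x_i\T u$. After this substitution, $u\mapsto u+g(z)/\Lambda$ is the gradient of a smooth, strongly convex function. Hence the solution exists, is unique, and is smooth in $r$ and in the $w_j$. If $r_i=0$, then $x_i$ affects only the coordinates $z_{k,i}$, which have weight zero. Multiplying \eqref{eq:step} by $t_ih_i$ and summing gives
\begin{equation}\label{eq:weak}
q\big(z-(1-\gamma)z_k,h\big)+\tau^{-2}\sum_it_iz_i^3h_i=\gamma\,w_k\T g(h),\qquad h\in\R^b .
\end{equation}
We also put $a_0=0$ and
\begin{equation}\label{eq:avg}
a_{k+1}=(1-\gamma)a_k+\gamma z_{k+1},\qquad y_k=(1-\gamma)a_k+\gamma z_k .
\end{equation}
Both $a_k$ and $y_k$ are convex combinations of $z_0,\dots,z_k$. The averaging scheme is the form of Nesterov's method found in \cite{AT}; see \cite{SZ} for accelerated dual methods in regression.

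\paragraph{The estimator}
A \emph{run} uses blocks $\omega_1,\dots,\omega_J$ to compute successively
$$
w_0=v,\qquad w_k=v-g\big(y_k(\omega_k)\big)\quad(1\le k<J),\qquad\widehat w=v-g\big(a_J(\omega_J)\big).
$$
This is well defined because $y_k$ involves only $w_0,\dots,w_{k-1}$. A second run on $J$ other blocks gives $a_J'$ and $\widehat w'$. With $\omega_0$ the remaining block, we set
$$
\widehat\theta=\widehat w\T\widehat w'+\big\langle a_J(\omega_0),a_J'(\omega_0)\big\rangle_t .
$$
The computation consists of $O(J^2)$ smooth, strongly convex minimizations.

\begin{lemma}\label{lem:apriori}
For every outcome of a run and on every block, the quantities $|w_k|$, $|\widehat w|$, $q(z_k)$ and $\tau_k^{-2}\sum_it_iz_{k,i}^4$ are $\lesssim1$.
\end{lemma}

\begin{proof}
Let $R_k$ be the supremum of $q(z_l)^{1/2}$ over outcomes, blocks and $l\le k$. Then $|w_k|\le1+\sqrt\Lambda R_k$ and $|\widehat w|\le1+\sqrt\Lambda R_J$. Take $h=z$ in \eqref{eq:weak}. Since $\gamma\sqrt\Lambda\le1$,
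$$
q(z)+\tau^{-2}\sum_it_iz_i^4\le q(z)^{1/2}(R_k+|w_k|).
$$
So $R_{k+1}\le1+(1+\sqrt\Lambda)R_k$, and all the claims follow from $R_0=0$.
\end{proof}

\subsection{On the fluctuations}

$\bullet$ \textbf{Linearization.}
We differentiate \eqref{eq:step} with respect to the variables $r_i$ of all blocks. For $z=z_{k+1}$ on a given block, put
$$
T=\diag(t_i),\quad\Delta=\diag(1+3z_i^2/\tau^2),\quad H=I+\frac{X\T T\Delta^{-1}X}\Lambda,\quad M=T^{1/2}\Delta^{-1/2}XH^{-1/2}.
$$
Then $H\succeq I$, $\Delta\succeq I$ and $\|M\|_{\rm op}^2\le\Lambda$. We call
$$
\sigma=2H^{-1/2}\sum_ir_iz_ix_i\,dr_i
$$
the \emph{source of level $k+1$} on this block. Write $g_k=g(z_k)$ and $\zeta=\gamma\,dw_k+(1-\gamma)\,dg_k/\Lambda$. Differentiation gives
$$
\Delta\,dz=(1-\gamma)\,dz_k+X\,du,\qquad dg_{k+1}=\Lambda(\zeta-du)=X\T T\,dz+H^{1/2}\sigma .
$$
Eliminating $dz$, we obtain
$$
H^{1/2}du=H^{-1/2}\zeta-\Lambda^{-1}\big\{(1-\gamma)M\T\Delta^{-1/2}T^{1/2}dz_k+\sigma\big\}.
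$$
Also $T^{1/2}\Delta^{1/2}dz=(1-\gamma)\Delta^{-1/2}T^{1/2}dz_k+MH^{1/2}du$. Consequently
\begin{align*}
|du|+|dg_{k+1}|+|\Delta^{1/2}dz|_t&\le C\Lambda\big(|dw_k|+|dg_k|+|dz_k|_t+|\sigma|\big),\\
\Delta_{ii}|dz_i|&\le|dz_{k,i}|+\sqrt\rho\,|du| .
\end{align*}
These inequalities hold for the linear system when the sources are regarded as free inputs. Moreover, $-dw_k$ is a convex combination of $dg_0,\dots,dg_k$ on the block $\omega_k$. Induction on $k$ gives the following fact.

\begin{lemma}\label{lem:lin}
Each of $dw_k$, $d\widehat w$, $T^{1/2}\Delta^{1/2}dz_{k+1}$ and $\Delta_{ii}\,dz_{k+1,i}$ is a linear function of the sources, with operator norm $\lesssim1$. Only sources of level at most $k$ enter $dw_k$. The same is true of $dz_{k+1}(\omega)$ if $\omega$ is an additional block that is held fixed.
\end{lemma}

$\bullet$ \textbf{Size of a source.}
The next bound says that a source has little effect on any moderate number of directions.

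\begin{lemma}\label{lem:source}
Let $\sigma$ be a source of level $k$. For every matrix $W$, which may depend on the data,
$$
\sum_i\big|2r_iz_i\,WH^{-1/2}x_i\big|^2\lesssim\frac{\tau_k^2}{\delta^2}\|W\|_{\rm HS}^2+\delta\|W\|_{\rm op}^2 .
$$
The left side is the sum of the squared coefficients of the $dr_i$ in $W\sigma$.
\end{lemma}

\begin{proof}
Here $z=z_k$; write $\tau=\tau_k$. The left side equals $4\sum_it_iz_i^2|WH^{-1/2}x_i|^2$. If $z_i^2\le\tau^2/\delta$, then $z_i^2\le4\tau^2\delta^{-2}\Delta_{ii}^{-1}$. These indices contribute at most $16\tau^2\delta^{-2}\|WM\T\|_{\rm HS}^2\le16\Lambda\tau^2\delta^{-2}\|W\|_{\rm HS}^2$. For the other indices, $z_i^2\le\delta z_i^4/\tau^2$ and $|WH^{-1/2}x_i|^2\le\rho\|W\|_{\rm op}^2$. Lemma \ref{lem:apriori} bounds their sum.
\end{proof}

$\bullet$ \textbf{Variance of the estimators.}
By Lemmas \ref{lem:apriori} and \ref{lem:lin}, $d\widehat\theta$ is the sum of two terms. The first is a linear functional of $O(J^2)$ sources, with norm $\lesssim1$. The second is $2\sum_ir_ia_{J,i}a_{J,i}'\,dr_i$, taken on $\omega_0$. Its squared coefficients add up to at most $2\sum_it_i(a_{J,i}^4+a_{J,i}'^4)\lesssim\tau_J^2$. Since $\tau_J=\delta^3$, Lemmas \ref{lem:ES} and \ref{lem:source} give
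\begin{equation}\label{eq:var}
\var\widehat\theta\lesssim\delta,\qquad\text{and likewise}\qquad\var(\xi\T\widehat w)\lesssim\delta\quad\text{for }|\xi|=1 .
\end{equation}

\subsection{On the mean}

A bar will denote expectation over the blocks of one run, with the argument $\omega$ held fixed. Thus $\bar z_k,\bar a_k,\bar y_k$ are deterministic fields that satisfy \eqref{eq:avg}. Because every step uses a fresh block and the two runs are independent,
\begin{equation}\label{eq:means}
\bar w_k=v-\G\bar y_k,\qquad\E\widehat w=v-\G\bar a_J,\qquad\E\widehat\theta=D_0(\bar a_J).
\end{equation}
By \eqref{eq:dual}, we already have $\E\widehat\theta\ge\theta$. We now bound $D(\bar a_J)$ from above.

\medskip
$\bullet$ \textbf{A field for comparison.}

\begin{lemma}\label{lem:comp}
There is a field $z^\circ$ with $|z_i^\circ|\le\tau_0$ and $D(z^\circ)\le\theta_{m_0/n}+\eps/4$, where $m_0=6N/\tau_0^2$.
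\end{lemma}

\begin{proof}
Let $\varphi$ be the Huber function, equal to $y^2$ for $|y|\le\tau_0$ and to $2\tau_0|y|-\tau_0^2$ otherwise. Let $w^\circ$ maximize
$$
2v\T w-|w|^2-\E\sum_it_i\varphi(x_i\T w),
$$
and let $\theta^\circ\le1$ be the maximum. Let $z_i^\circ$ be $x_i\T w^\circ$ clipped to $[-\tau_0,\tau_0]$. The first order condition is $w^\circ=v-\G z^\circ$. Since $\varphi(x_i\T w^\circ)=2z_i^\circ x_i\T w^\circ-(z_i^\circ)^2$, we get
$$
\theta^\circ=|w^\circ|^2+\E|z^\circ|_t^2=D_0(z^\circ).
$$
Let $F$ be the set of values of $Z$ that are clipped. Then $(b/3)\tau_0^2P(F)\le\E|z^\circ|_t^2\le1$, so $P(F)\le m_0/n$. Dropping the nonnegative contribution of $F$ to the Huber term shows that $\theta^\circ\le\theta(P^F)\le\theta_{m_0/n}$.

The summands of $g(z^\circ)$ are independent. Hence $\E|g(z^\circ)|^2\le|v-w^\circ|^2+\rho\,\E|z^\circ|_t^2\le4+\rho$, and \eqref{eq:par} completes the proof.
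\end{proof}

$\bullet$ \textbf{The cubic term has the right sign on average.}
This is where the separation of the thresholds is used.

\begin{lemma}\label{lem:sign}
There is a number $0\le\eta\lesssim\delta$ such that, on every block and with $z=z_{k+1}$, $\tau=\tau_{k+1}$,
$$
\tau^{-2}\sum_it_i\,\overline{z_i^3}\,(\bar z_i-z_i^\circ)\ge-\eta .
$$
\end{lemma}

\begin{proof}
The block is fixed, and all expectations in this proof refer to the run. Let $S=\{i:|\bar z_i|>\delta\tau\}$. Note that $|z_i^\circ|\le\delta\tau$. For $i\notin S$ we have $|\bar z_i-z_i^\circ|\le2\delta\tau$. These indices contribute, in absolute value, at most
$$
2\delta\,\E\sum_it_i|z_i|^3/\tau\le\delta\,\E\sum_it_i(z_i^2+z_i^4/\tau^2)\lesssim\delta .
$$

Now let $i\in S$, and suppose $\bar z_i>0$; the other case is symmetric. Then $0\le\bar z_i-z_i^\circ\le2\bar z_i$. Let $z_i^+$ and $z_i^-$ be the positive and negative parts of $z_i$, and let $z_i'$ be an independent copy. We have
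$$
\var(z_i|z_i|)\ge\E\big[(z_i^2+z_i'^2)^2\,1\{z_i<0<z_i'\}\big]\ge\E(z_i^-)^3\,\E z_i^+\ge\bar z_i\,\E(z_i^-)^3 .
$$
Therefore $\overline{z_i^3}(\bar z_i-z_i^\circ)\ge-2\var(z_i|z_i|)$. The indices in $S$ thus contribute at least $-2\E|\Phi-\E\Phi|^2$, where
$$
\Phi=\big(\sqrt{t_i}\,z_i|z_i|/\tau\big)_{i\in S}.
$$

The set $S$ does not depend on the outcome of the run. We have $d\Phi_i=2\sqrt{t_i}(|z_i|/\tau)\,dz_i$ and $|z_i|/\tau\le\Delta_{ii}^{1/2}\le\Delta_{ii}$. By Lemma \ref{lem:lin}, $d\Phi$ is a linear function $W$ of the sources of level at most $k$, with
$$
\|W\|_{\rm op}\lesssim1,\qquad\|W\|_{\rm HS}^2\lesssim\sum_{i\in S}t_i\le\frac{|\bar z|_t^2}{\delta^2\tau^2}\lesssim\frac1{\delta^2\tau^2}.
$$
Since $\tau_k=\delta^3\tau$, Lemmas \ref{lem:ES} and \ref{lem:source} give $\E|\Phi-\E\Phi|^2\lesssim\tau_k^2/(\delta^4\tau^2)+\delta\lesssim\delta$.
\end{proof}

$\bullet$ \textbf{Convergence of the means.}

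\begin{lemma}\label{lem:acc}
We have $D(\bar a_J)\le D(z^\circ)+(1-\gamma)^J+2\eta/\gamma$.
\end{lemma}

\begin{proof}
Write $z,a,y$ for $\bar z_k,\bar a_k,\bar y_k$, and $z^+,a^+$ for $\bar z_{k+1},\bar a_{k+1}$. Put $h=z^+-z^\circ$ and $f(\cdot)=|v-\G\,\cdot\,|^2$. By \eqref{eq:avg},
$$
a^+=(1-\gamma)a+\gamma z^\circ+\gamma h,\qquad a^+-y=\gamma(z^+-z).
$$
Expand $f(a^+)$ around $y$, using \eqref{eq:means}. The tangent at $y$ lies below $f$ at $a$ and at $z^\circ$, and $\Lambda\gamma^2=1-\gamma$. This gives
$$
f(a^+)\le(1-\gamma)f(a)+\gamma f(z^\circ)-2\gamma\,\bar w_k\T\G h+(1-\gamma)\|z^+-z\|^2 .
$$
Next, use $h(\omega)$ in \eqref{eq:weak}, and average over the run and over $\omega$. By Lemma \ref{lem:sign},
\begin{align*}
2\gamma\,\bar w_k\T\G h+2\eta&\ge2\gamma\langle z^+,h\rangle+2(1-\gamma)\langle z^+-z,h\rangle\\
&=\|h\|^2+\gamma\big(\|z^+\|^2-\|z^\circ\|^2\big)+(1-\gamma)\big(\|z^+-z\|^2-\|z-z^\circ\|^2\big).
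\end{align*}
Finally, $\|a^+\|^2\le(1-\gamma)\|a\|^2+\gamma\|z^+\|^2$. Combining the three inequalities, we find that
$$
V_k=D(\bar a_k)-D(z^\circ)+\|\bar z_k-z^\circ\|^2
$$
satisfies $V_{k+1}\le(1-\gamma)V_k+2\eta$. Since $V_0=1-f(z^\circ)\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta=\Lambda^{-CJ}$ with $C$ so large that $2\eta/\gamma\le\eps/2$ and the variances in \eqref{eq:var} are at most $\eps^2$. Lemmas \ref{lem:comp} and \ref{lem:acc} and \eqref{eq:par} give $D_0(\bar a_J)\le\theta_{m_0/n}+\eps$. Moreover,
$$
\log m_0\le CJ^2\log\Lambda\le C(K/\eps)^2\log^5(K/\eps),
$$
so $N\le m_0\le m$. Now \eqref{eq:sandwich} and \eqref{eq:vector} follow from \eqref{eq:dual} and \eqref{eq:means}.
\end{proof}

\subsection{On relative errors and confidence bounds}

We now allow any $A\succeq0$ and any $P$. Part of the sample is used to build a small artificial penalty, to which Theorem \ref{thm:main} applies.

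\begin{proposition}\label{prop:rel}
Let $\eps,\kappa\in(0,1/2]$ and $K\ge1$. There are a number $m=m(\eps,K,\kappa)$ and a randomized statistic $U$ such that, for all $n,p,A,v$ and $P$,
$$
\PP(U\ge\theta)\ge1-\eps,\qquad\PP\big(U\le(1+\eps)\,\theta_{\pi+m/n}\big)\ge1-\eps .
$$
Here $\pi$ is the random number $P\{z:\ell_\kappa(z)>K\}$.
\end{proposition}

\begin{proof}
We take $m\ge2/\kappa$. If $n<2/\kappa$, let $U=\sup_w\{2v\T w-w\T Aw\}$, which equals $\theta_1$. Otherwise split the sample into the first $\lfloor(1-\kappa)n\rfloor$ observations and two further groups, of sizes $n_1,n_2\ge\kappa n/3$.

Put $B_0=A+n^{-1}\sum_{i\le(1-\kappa)n}Z_iZ_i\T$ and $\widetilde Z=Z1\{\ell_\kappa(Z)\le K\}$. Conditionally on the first group, let $\widetilde P$ and $\widetilde\Sigma$ be the law and the second moment matrix of $\widetilde Z$. If $v$ is outside the range of $B_0$, set $U=\infty$. In that case $\theta_\pi\ge\theta(\widetilde P)=\infty$, so both inequalities hold. Otherwise we work in the range of $B_0$. With $\lambda=\eps^2/16$ and $K'=3K/(\lambda\kappa)$, define
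$$
A_1=A+\lambda B_0,\qquad B=A_1+\frac\lambda{n_1}\sum_{\text{second group}}\widetilde Z_i\widetilde Z_i\T,\qquad s=v\T B^{-1}v .
$$
Then $\widetilde Z\T B^{-1}\widetilde Z\le\widetilde Z\T A_1^{-1}\widetilde Z\le K'\min(n_1,n_2)$. Apply Theorem \ref{thm:main} conditionally to the variables $\widetilde Z_i$ of the third group, with $B$, $K'$ and $\eps'=\eps^3/(32K')$ in place of $A$, $K$ and $\eps$. Set
$$
U=\frac{\widehat\theta+\eps's\sqrt{2/\eps}}{1-\eps/4}.
$$
Let $m$ be $3/\kappa$ times the constant provided by that theorem. We use Chebyshev's inequality, $B\succeq A$ and $1+2\sqrt{2/\eps}\le4/\eps$. With probability at least $1-\eps/2$,
\begin{equation}\label{eq:cheb}
v\T(B+\widetilde\Sigma)^{-1}v\le(1-\eps/4)U\le\theta_{\pi+m/n}+4\eps's/\eps .
\end{equation}

$\bullet$ \textbf{First inequality.} If $\theta=\infty$, some $w$ satisfies $w\T Aw+\E(w\T Z)^2=0$ and $v\T w\ne0$. Then $B_0w=0$ and $U=\infty$ almost surely. If $\theta<\infty$, the supremum defining it is attained at a vector $w_*$ with $w_*\T Aw_*+\E(w_*\T Z)^2=\theta$. Testing with $w_*$ gives
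$$
v\T(B+\widetilde\Sigma)^{-1}v\ge\theta-w_*\T(B-A)w_* .
$$
The subtracted term is nonnegative and has mean at most $2\lambda\theta$. By Markov's inequality, it is at most $\eps\theta/4$ with probability at least $1-\eps/2$. Now use \eqref{eq:cheb}.

$\bullet$ \textbf{Second inequality.} Completing squares in $s=\sup_w\{2v\T w-w\T Bw\}$ shows that, for any real numbers $c_i$,
$$
s\le\Big|A_1^{-1/2}\Big(v-\frac1{n_1}\sum c_i\widetilde Z_i\Big)\Big|^2+\frac1{\lambda n_1}\sum c_i^2,
$$
where the sums run over the second group. Take $c_i=\widetilde Z_i\T\widetilde w$, with $\widetilde w=(A_1+\widetilde\Sigma)^{-1}v$. Given the first group, the mean of $s$ is then at most
$$
\widetilde w\T A_1\widetilde w+(K'+1/\lambda)\,\widetilde w\T\widetilde\Sigma\widetilde w\le2K'\theta(\widetilde P)\le2K'\theta_\pi .
$$
So $s\le4K'\theta_\pi/\eps$ with probability at least $1-\eps/2$. The last term of \eqref{eq:cheb} is then at most $\eps\theta_\pi/2$. We conclude because $(1+\eps/2)/(1-\eps/4)\le1+\eps$.
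\end{proof}

\subsection{On Lindeberg's condition}

\begin{lemma}\label{lem:lind}
Suppose that $A$ is invertible and $Z\T A^{-1}Z\le Kn$ almost surely. Put $e(F)=\E[(w_*\T Z)^21\{Z\in F\}]$. Then
$$
e(F)\le\theta(P^F)-\theta\le\big(1+KnP(F)\big)\,e(F).
$$
\end{lemma}

\begin{proof}
Let $\Sigma_F=\E[ZZ\T1\{Z\in F\}]$ and $B=A+\Sigma-\Sigma_F$. Since $v=Bw_*+\Sigma_Fw_*$,
$$
\theta(P^F)=v\T B^{-1}v=\theta+e(F)+|B^{-1/2}\Sigma_Fw_*|^2 .
$$
Because $B\succeq A$, the Cauchy--Schwarz inequality bounds the last term by $KnP(F)e(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $U^{(j)}$, $m_j$ and $\pi_j$ come from Proposition \ref{prop:rel} with $(\eps,K,\kappa)=(\alpha2^{-j},j,2^{-j})$. Put $U_n=\min_{1\le j\le n}U^{(j)}$. A union bound shows that $U_n$ is valid. For $n\ge j$,
\begin{equation}\label{eq:level}
\PP\big(U_n>(1+2^{-j})\,\theta_{\pi_j+m_j/n}\big)\le2^{-j}.
\end{equation}

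Under (A), $\pi_j=0$ for $j\ge K$. By \eqref{eq:lind}, $e(F)\le cm_j\theta+o(\theta)$ for each $c>0$, uniformly over sets with $P(F)\le m_j/n$. Lemma \ref{lem:lind} gives $\theta_{m_j/n}/\theta\to1$. Let $n\to\infty$ and then $j\to\infty$ in \eqref{eq:level}.

Under (B), leverages decrease when observations are added, so $\lim_j\limsup_n\E\pi_j=0$. Hence for every $\pi>0$, $\lim_j\limsup_n\PP(\pi_j+m_j/n>\pi)=0$. Exactness follows from \eqref{eq:level} and the second part of (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(a)]
This is the obstruction of Bahadur and Savage \cite{BS}. There are $c,c'>0$ such that, along a subsequence, the set $F=\{z:(w_*\T z)^2>cn\theta\}$ has $e(F)\ge2c'\theta$. Markov's inequality gives $P(F)\le1/(cn)$. Let $P'$ be $P$ conditioned on the complement of $F$. By Lemma \ref{lem:lind}, for large $n$,
$$
\theta(P')\ge(1-P(F))\,\theta(P^F)>(1+c')\theta .
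$$
As measures, $P^{\otimes n}\ge(1-P(F))^nP'^{\otimes n}\ge e^{-2/c}P'^{\otimes n}$. A valid bound is valid at $P'$. Under $P$, it therefore exceeds $(1+c')\theta$ with probability at least $(1-\alpha)e^{-2/c}$.
\end{proof}

\section{Relevance to statistical problems}

\subsection{Estimation issues}\label{sec:est}

Under (A) or (B), letting $j$ grow slowly makes $U^{(j)}$ a point estimate with $U^{(j)}/\theta\to1$ in probability. To work with a covariance matrix when the mean is unknown, one applies the results to $Z=(X_1-X_2)/\sqrt2$, using disjoint pairs of observations.

The second part of (B) holds whenever the variables $(w\T Z)^2/\,w\T(A+\Sigma)w$ are uniformly integrable over $w$ and $n$. Indeed, $\Sigma_F\preceq o(1)(A+\Sigma)$ then holds as $P(F)\to0$. Here are two examples.
\begin{itemize}
\item Consider the model $\mu+RX$ of \cite{EK}, with i.i.d.\ radii from a fixed law with two moments, $A\succeq tI$ and $p=O(n)$. Keep only the bound on the fourth moments of linear forms in $X$. It implies uniform integrability, and also $\E\ell_\kappa(Z)\le\E|Z|^2/(tn)=O(1)$. So (B) holds without the hypothesis on quadratic forms.
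\item Let $A=0$ and $Z=RG$, where $G$ is a nondegenerate centered Gaussian vector and $R>0$ is independent of $G$, with a fixed square-integrable law. Suppose $\limsup p/n<1$. For small $\kappa$ and $c$, with probability tending to one, at least $k=\lceil p+\kappa n\rceil$ of the first $(1-\kappa)n$ radii exceed $c$. Keeping $k$ such observations bounds $\ell_\kappa(Z)$ by $R^2/c^2$ times a variable with mean $p/(k-p-1)$. So (B) holds.
\end{itemize}
The coordinate example of the introduction satisfies (A), because $|w_*\T Z|=1/2$. Its linear forms are not uniformly square-integrable.

Under (A), \eqref{eq:vector} also gives consistent estimates of every bilinear form $\xi\T(\Sigma+A)^{-1}v$, on the scale $(s\,\xi\T A^{-1}\xi)^{1/2}$. No condition involving $\xi$ is needed. This covers the individual coordinates of $w_*$.

Theorem \ref{thm:main} also gives a rate. Suppose $\E(w_*\T Z)^4=O(\theta^2)$. By Lemma \ref{lem:lind}, $\theta_{m/n}-\theta=O(Km^{3/2}n^{-1/2}\theta)$. Choosing $\eps$ so that $m=n^{1/4}$ gives a root mean square error
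$$
O\big(sK(\log\log n)^{5/2}(\log n)^{-1/2}\big).
$$
In particular $K$ may grow like $(\log n)^{1/3}$, so a sample size $n=o(p)$ can suffice.

\subsection{Classification and optimization problems}

Let $X$ have mean $\mu$ and covariance $\Gamma$, and let $A_0$ be positive definite. Take $Z=(1,X)$, $A=\diag(1,A_0)$, and let $v$ be the first basis vector. A rank-one update gives
$$
\theta=\frac{1+d^2}{2+d^2},\qquad d^2=\mu\T(\Gamma+A_0)^{-1}\mu .
$$
If $X$ is a vector of returns, $d$ is the largest regularized Sharpe ratio. If $X$ is the difference of observations from two groups, $d$ is a regularized Mahalanobis distance. Theorem \ref{thm:bound} gives an upper confidence bound for $d$ under every law. When $d$ is bounded and (A) holds, this bound is at most $d+o_P(1)$.

In the minimum variance problem, $v=(1,\dots,1)\T$ and $1/U_n$ is a lower confidence bound for the optimal penalized risk. Condition \eqref{eq:lind} concerns only the return of the optimal portfolio.

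\subsection{Ridge regression and least squares}

Let $Z=(Y,X)$, let $v$ be the first basis vector, and put
$$
\mathcal R_\lambda=\min_\beta\ \{\E(Y-\beta\T X)^2+\lambda|\beta|^2\}.
$$
For $\lambda>0$ and $A=\diag(1,\lambda I)$, we have $1/\theta=1+\mathcal R_\lambda$, and $w_*\T Z$ is $\theta$ times the optimal residual. Hence $1/U_n-1$ is a lower confidence bound for $\mathcal R_\lambda$ under every joint law of $(Y,X)$. Suppose that $\E Y^2=O(1)$ and $Y^2+|X|^2/\lambda\le Kn$. Then this bound is at least $\mathcal R_\lambda-o_P(1)$ if and only if the optimal residual satisfies Lindeberg's condition.

This settles consistency, in the proportional regime, for the ridge version of the misspecified problem with unknown covariance discussed in \cite{KV}. Theorem \ref{thm:conv}(c) supports the doubt expressed there as far as polynomial rates are concerned.

For $A=0$, the statistic $1/U_n$ is a distribution-free lower bound on the model class risk $\mathcal R_0$, in the sense of \cite{MLB}. Under (B) it is at least $(1-o_P(1))\mathcal R_0$. By comparison, the training error for Gaussian data is about $(1-p/n)\mathcal R_0$.

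\section{Conclusion}

The bias of a shrunken sample covariance matrix depends on the geometry of the data, as \cite{EK} showed. The possibility of removing that bias does not. When $Z\T A^{-1}Z=O(n)$, the only obstacle to exact inference on $v\T(\Sigma+A)^{-1}v$ is an event of probability $O(1/n)$ that carries a fixed share of the optimal risk. This obstacle already exists in dimension one.

Our construction runs in polynomial time, but its constants are far too large for practical use. We have also not found the optimal rate. For fixed $K$ and a bounded fourth moment of $w_*\T Z/\sqrt\theta$, it lies between $n^{-o(1)}$ and $(\log n)^{-1/2+o(1)}$. Dependence between observations, the other concern raised in \cite{EK}, is not treated here.

\appendix
\begin{center}\textbf{\textsc{APPENDIX}}\end{center}

\section{Two lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:conv}(b)]
We adapt the determinant comparison of \cite{MLB}. For a unit vector $\xi$ with $\xi\T v\ne0$, the law $P_\xi=\mathcal N(0,I-\xi\xi\T)$ has $\theta=\infty$. Let $Q$ be the average of $P_\xi^{\otimes n}$ over uniform $\xi$. A valid bound is infinite with $Q$-probability at least $1-\alpha$.

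Both $Q$ and $P^{\otimes n}$ are invariant under rotations of $\R^p$. Their $n\times n$ Gram matrices are Wishart, with $p-1$ and $p$ degrees of freedom respectively. So $dQ/dP^{\otimes n}$ is proportional to the Gram determinant raised to the power $-1/2$. By Bartlett's decomposition and Jensen's inequality, its second moment under $P^{\otimes n}$ is
$$
\prod_{k=p-n+1}^p\frac{\E\chi_k^{-2}}{(\E\chi_k^{-1})^2}\le\prod_{k=p-n+1}^p\frac k{k-2}=\frac{p(p-1)}{(p-n)(p-n-1)}=O(1).
$$
By the Cauchy--Schwarz inequality, the bound is infinite with $P^{\otimes n}$-probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(c)]
We use the moment matching method for discrete distributions, as in \cite{WY}. For $\lambda_1,\dots,\lambda_p\in[0,1]$, let $Z=\sqrt n\,e_j$ with probability $\lambda_j/n$, and $Z=0$ otherwise. Then $\theta=p^{-1}\sum_j(1+\lambda_j)^{-1}$, and the stated bounds hold for large $n$.

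Let $L=\lceil2\log n/\log\log n\rceil$, and let $B$ be binomial with parameters $L$ and $1/2$. Let $\nu_0$ and $\nu_1$ be the laws of $B/L$ conditioned on $B$ being even and odd, respectively. Then
$$
\int f\,d(\nu_0-\nu_1)=2^{1-L}\sum_{k=0}^L(-1)^k\binom Lkf(k/L).
$$
For $f(\lambda)=(1+\lambda)^{-1}$ this equals $2^{1-L}L!\,L^{-L}/\prod_{k=1}^L(1+k/L)\ge11^{-L}$. The $L$th derivative of the Poisson probability vector with respect to its mean has $\ell_1$ norm at most $2^L$. So the Poisson mixtures under $\nu_0$ and $\nu_1$ are within $L^{-L}$ in total variation.

Draw the $\lambda_j$ independently, all from $\nu_0$ or all from $\nu_1$. The counts of the $p$ nonzero values of $Z$ are sufficient. Replacing them by independent Poisson counts only replaces their binomial total by a Poisson total. By \cite{BH}, this costs at most $\sum_j\lambda_j/n\le1/10$ in total variation. The two mixtures are therefore within $1/5+pL^{-L}=1/5+o(1)$.

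Under either prior, $\theta$ is within $O_P(n^{-1/2})$ of its mean, and the two means differ by at least $11^{-L}$. Thus every estimator errs by more than $11^{-L}/3$, with probability at least $2/5-o(1)$, under one of the priors.
\end{proof}

\end{document}
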